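\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\eu}{\mathrm e}
\newcommand{\bper}{\beta_c^{\mathrm{per}}}

\begin{document}
\title{A short proof that loops percolate later than links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random loop model with crosses and double bars, an infinite loop needs an infinite cluster of edges carrying links. M\"uhlbacher proved that on graphs of bounded degree the critical parameter for loops is strictly larger than the one for clusters, provided that the latter is finite and that crosses have positive intensity. We prove this theorem in about a page, by an explicit coupling built from an edge colouring and independent coin flips. The same coupling also gives the strict inequality for the model with double bars only, which the original theorem excludes.
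\end{abstract}
\maketitle

\section{Introduction}
Random loop models were introduced as representations of quantum spin systems by T\'oth \cite{Toth93} and by Aizenman and Nachtergaele \cite{AN94}. We study the unweighted version of the family in \cite{Ue13}. Fix a graph $G=(V,E)$ and numbers $\beta>0$ and $u\in[0,1]$. The edges $e\in E$ carry independent Poisson point processes $X_e$ of intensity $1$ on $[0,\beta]$, whose points are called \emph{links}. Each link is independently a \emph{cross} with probability $u$ and a \emph{double bar} otherwise.

The links decompose $V\times[0,\beta]_{\mathrm{per}}$ into \emph{loops}, where $[0,\beta]_{\mathrm{per}}$ is the circle of length $\beta$. A loop runs along the circle of a vertex until it meets a link on an incident edge, and there it jumps to the other endpoint of that edge. It keeps its direction at a cross and reverses it at a double bar. For $u=1$ the loops are the cycles of the random stirring process of Harris \cite{Harris72}.

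Let $\beta_c(u)$ be the threshold for infinite loops. It is known to be finite on regular trees (see \cite{Angel03,Ham15,BU18,BELR21}) and, for $u=1$, on $\Z^d$ with $d\geq5$ \cite{ES22}. A lower bound comes from percolation. The edges with at least one link form a Bernoulli bond percolation with parameter $1-\eu^{-\beta}$, and no loop can leave a cluster. Hence $\beta_c(u)\geq\bper$, the value of $\beta$ at which this percolation is critical. On the complete graph the corresponding thresholds agree asymptotically for $u=1$ \cite{Schramm}.

M\"uhlbacher \cite{Muh19} showed that the inequality is strict when $G$ has bounded degree, $\bper<\infty$ and $u>0$. He observed that an edge is useless to the loops if its only links are two crosses with no neighbouring link between them. Most of his proof goes into bounding from below the probability that an edge is of this kind, conditionally on which other edges are. Betz, Klippel and Kraft \cite{BKK24} streamlined this estimate by a combinatorial analysis of minimal configurations, made it quantitative and extended it to weighted loops. Klippel, Lees and M\"onch \cite{KLM25} proved the strict inequality for every $u\in[0,1]$ on a class of trees that includes supercritical Galton--Watson trees of finite mean.

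We give a much shorter proof of M\"uhlbacher's theorem. We keep his cancelling crosses and his aim of comparing loops with a thinned percolation, but we do not need the conditional estimate. It is replaced by an edge colouring and a standard coin-splitting device, which we prove in a few lines. The resulting gap is explicit, though much smaller than that of \cite{BKK24}. The method also covers $u=0$, a case left open in \cite{Muh19} and, as far as we know, settled before only on trees.

Section \ref{sec:setting} contains the definitions and statements, and Section \ref{sec:proof} the complete proof of M\"uhlbacher's theorem. Section \ref{sec:general} treats finite graphs and $u=0$.

\section{Setting and Result}\label{sec:setting}
Throughout, $G=(V,E)$ is a countable graph with all degrees at most $\Delta<\infty$. We write $\pi_p$ for the Bernoulli product measure on $\{0,1\}^E$ and $C(v)$ for the open cluster of a vertex $v$, or $C_B(v)$ if the configuration $B$ is to be named. We write $\P_{\beta,u}$ for the law of $X=(X_e)_{e\in E}$. Almost surely each edge has finitely many links, and all links lie at distinct heights in $(0,\beta)$. Let $L(v)$ be the set of $w\in V$ such that $(w,0)$ lies on the loop through $(v,0)$. For a fixed vertex $v$, put
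\begin{gather*}
p_c=\inf\{p:\pi_p(|C(v)|=\infty)>0\},\qquad \bper=-\ln(1-p_c),\\
\beta_c(u)=\inf\{\beta:\P_{\beta,u}(|L(v)|=\infty)>0\}.
\end{gather*}
Our arguments apply to any choice of $v$.

\begin{thm}[M\"uhlbacher \cite{Muh19}]\label{thm:main}
Let $G$ be a countably infinite connected graph of bounded degree with $p_c<1$. Then $\beta_c(u)>\bper$ for every $u\in(0,1]$.
\end{thm}

In Subsection \ref{sub:bars} we remove the restriction $u>0$ and obtain the following two statements.

\begin{thm}\label{thm:all}
For $G$ as in Theorem \ref{thm:main} we have $\inf_{u\in[0,1]}\beta_c(u)>\bper$.
\end{thm}

\begin{cor}\label{cor:Zd}
Let $G=\Z^d$ with $d\geq2$. There are $\beta_2>\bper$ and $a,b>0$, depending only on $d$, such that for all $u\in[0,1]$ and $\beta\in(\bper,\beta_2)$,
\[
\pi_{1-\eu^{-\beta}}(|C(0)|=\infty)>0
\qquad\text{and}\qquad
\P_{\beta,u}(|L(0)|\geq k)\leq a\eu^{-bk}\quad\text{for all }k\geq1.
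\]
\end{cor}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Intuition}
Whether two crosses on an edge cancel depends on their position relative to the links on neighbouring edges. To get rid of relative positions, we reserve a time slot for every edge in advance, with disjoint slots for adjacent edges. Cancellation on $e$ is then guaranteed by boundedly many events, each concerning a single edge. The event asked of an edge $f$ is the same whichever neighbour $e$ asks for it, so requests never conflict. We can therefore let each $e$ make its requests with coins of its own, and the edges all of whose coins succeed form a Bernoulli percolation.

\subsection{Preliminary reductions}\label{sub:reduction}
Set
\begin{equation}\label{eq:constants}
p=1-\eu^{-\beta},\qquad K=2\Delta-1,\qquad
q=\frac{(u\beta/K)^2}{2(\eu^{\beta}-1)},\qquad
\delta=\delta(\beta,u)=\Big(\frac qK\Big)^{K}.
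\end{equation}

\begin{pro}\label{pro:main}
Let $\beta>0$ and $u\in(0,1]$. One can couple $X\sim\P_{\beta,u}$ and $B\sim\pi_{p(1-\delta)}$ so that almost surely $L(v)\subseteq C_B(v)$ for all $v\in V$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{pro:main}]
At most $\Delta^n$ paths of length $n$ start at $v$, so $p_c\geq1/\Delta$. Hence $0<\bper<\infty$. The function $\varphi(\beta)=(1-\eu^{-\beta})(1-\delta(\beta,u))$ is continuous on $(0,\infty)$, and $\varphi<p_c$ on $(0,\bper]$ because $\delta>0$. Thus $\varphi<p_c$ on $(0,\beta_2]$ for some $\beta_2>\bper$. For every $\beta$ in this interval, $C_B(v)$ and hence $L(v)$ is almost surely finite. Therefore $\beta_c(u)\geq\beta_2$.
\end{proof}

\subsection{Time slots}
Let $N(e)$ consist of $e$ and the edges sharing an endpoint with it, so that $|N(e)|\leq K$. Colouring the edges greedily, one after another, gives $c:E\to\{1,\dots,K\}$ such that adjacent edges have different colours. The \emph{slot} of $e$ is the open interval
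\[
I_e=\Big(\frac{(c(e)-1)\beta}{K},\ \frac{c(e)\beta}{K}\Big).
\]
Let $A_e$ be the set of configurations on $e$ that consist of two crosses in $I_e$ and no other link; see Figure \ref{fig:slots}.

\begin{figure}[hbt]
\begin{tikzpicture}[xscale=1.6]
  \foreach \x/\y in {0/0,1/1,2/2}{
    \fill[gray!20] (\x,\y) rectangle (\x+1,\y+1);
    \foreach \z in {0.2,0.65}{
      \draw (\x,\y+\z) -- (\x+1,\y+\z+0.15);
      \draw (\x,\y+\z+0.15) -- (\x+1,\y+\z);
    }
  }
  \foreach \x in {0,...,3} \draw[thick] (\x,0) -- (\x,3);
  \draw[gray] (0,0) -- (3,0);
  \node[left] at (0,0) {$0$};
  \node[left] at (0,3) {$\beta$};
  \node[below] at (1,0) {$x$};
  \node[below] at (2,0) {$y$};
\end{tikzpicture}
\caption{Three edges $f$ with $X_f\in A_f$; the slots are shaded. No link can separate the two crosses on $\{x,y\}$.}\label{fig:slots}
\end{figure}

\begin{lem}\label{lem:erase}
Let $F\subseteq E$. Suppose that for all $e\in F$ and $f\in N(e)$, the configuration $X_f$ is empty or belongs to $A_f$. Then erasing all links on $F$ changes none of the sets $L(v)$.
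\end{lem}

\begin{proof}
Let $e=\{x,y\}\in F$ be non-empty. The other edges at $x$ or $y$ have their links in other slots, so the two crosses on $e$ are the only links meeting the box $\{x,y\}\times I_e$. A loop that enters this box, from above or below, jumps across $e$ and back without changing direction. It therefore leaves the box exactly where it would if the box were empty. These boxes are pairwise disjoint, so the erasure does not alter the course of any loop outside them. None of them meets $V\times\{0\}$.
\end{proof}

\subsection{Reduction to independent coins}
Let $\nu$ be the law of $X_e$ conditioned to be non-empty. The next lemma is a standard device in percolation, and an elementary relative of the domination theorem of \cite{LSS97}; compare \cite[Chapter 7]{LP16}. We state it for general sets $N(e)$ and $A_f$ so that it can be reused in Section \ref{sec:general}.

\begin{lem}\label{lem:coins}
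Let $N(e)\subseteq E$, $e\in E$, be non-empty sets of size at most $K$ such that $f\in N(e)$ if and only if $e\in N(f)$. Let $\nu(A_f)\geq q>0$ for all $f\in E$, and put $\delta=(q/K)^K$. Then one can couple $Y\sim\nu^{\otimes E}$ and $R\sim\pi_\delta$ so that
\begin{equation}\label{eq:coins}
R_e=1\quad\Longrightarrow\quad Y_f\in A_f\ \text{ for all }f\in N(e).
\end{equation}
\end{lem}

\begin{proof}
For each ordered pair $(e,f)$ with $f\in N(e)$, take an independent Bernoulli variable $\xi_{e,f}$ of mean $\delta^{1/|N(e)|}\leq q/K$. Put
\[
R_e=\min_{f\in N(e)}\xi_{e,f},\qquad T_f=\max_{e\in N(f)}\xi_{e,f}.
\]
The $R_e$ use different rows of the array $\xi$, so $R\sim\pi_\delta$. The $T_f$ use different columns, so they too are independent of each other, and $t_f:=\P(T_f=1)\leq q\leq\nu(A_f)$ by the union bound. In particular, the measure $\nu-t_f\,\nu(\,\cdot\,|A_f)$ is non-negative.

Given $\xi$, sample the $Y_f$ independently: from $\nu(\,\cdot\,|A_f)$ if $T_f=1$, and from the normalisation of $\nu-t_f\,\nu(\,\cdot\,|A_f)$ if $T_f=0$. Then $Y\sim\nu^{\otimes E}$. If $R_e=1$, then $T_f=1$ and hence $Y_f\in A_f$ for every $f\in N(e)$.
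\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:main}]
We have $\P_{\beta,u}(X_f\in A_f)=\eu^{-\beta}(u\beta/K)^2/2$. Dividing by $p$ gives $\nu(A_f)=q$, with $q$ as in \eqref{eq:constants}. Take $(Y,R)$ from Lemma \ref{lem:coins}, let $S\sim\pi_p$ be independent of this pair, and define
\begin{equation}\label{eq:XB}
X_e=\begin{cases}Y_e&\text{if }S_e=1,\\ \emptyset&\text{if }S_e=0,\end{cases}
\qquad\qquad B_e=S_e(1-R_e).
\end{equation}
Then $X\sim\P_{\beta,u}$ and $B\sim\pi_{p(1-\delta)}$. By \eqref{eq:coins} and Lemma \ref{lem:erase}, we may erase the links on $F=\{e:R_e=1\}$ without changing $L(v)$. All remaining links lie on edges with $B_e=1$, so $L(v)\subseteq C_B(v)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Generalisations}\label{sec:general}

\subsection{Sequences of finite graphs}
Proposition \ref{pro:main} holds for finite graphs too, and $\delta$ depends on the graph only through $\Delta$. Let $G_n=(V_n,E_n)$ be finite graphs with degrees at most $\Delta$, and let $v_n\in V_n$. Suppose that $p_0\in(0,1)$ is such that $|C(v_n)|/|V_n|\to0$ in $\pi_p$-probability for every $p<p_0$. For $u\in(0,1]$, the argument of Subsection \ref{sub:reduction} gives $\beta_2>-\ln(1-p_0)$ such that $|L(v_n)|/|V_n|\to0$ in probability for every $\beta\leq\beta_2$. This applies in particular to the expander graphs considered in \cite{Muh19}.

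\subsection{The $u=0$ case}\label{sub:bars}
As explained in \cite{Muh19}, double bars do not cancel, so Lemma \ref{lem:erase} has no direct analogue for $u=0$. But the edges with $R_e=1$ do not have to be erasable. It suffices that no long loop uses them. To arrange this we use the fact that two consecutive double bars can send a loop back to the link through which it came. The same mechanism underlies the pruning edges used on trees in \cite{KLM25}. Set
\[
m=2\Delta^2,\quad s=\frac{(1-u)\beta}{2m+1},\quad K'=2\Delta^5,\quad
q'=\frac{\min\{s,s^{m+1}\}}{\eu^\beta-1},\quad
\delta'=\delta'(\beta,u)=\Big(\frac{q'}{K'}\Big)^{K'}.
\]

\begin{pro}\label{pro:bars}
Let $\beta>0$ and $u\in[0,1)$. One can couple $X\sim\P_{\beta,u}$ and $B\sim\pi_{p(1-\delta')}$ so that almost surely, for every $v\in V$, we have $L(v)\subseteq C_B(v)$ or $|L(v)|\leq\Delta^2+1$.
\end{pro}

Let $N_r(e)$ be the set of edges within distance $r$ of $e$ in the line graph of $G$. Then
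\[
|N_r(e)|\leq1+2\sum_{i=1}^r(\Delta-1)^i\leq2\Delta^r.
\]
Choose greedily a colouring $c':E\to\{1,\dots,m\}$ with $c'(f)\neq c'(e)$ for all $f\in N_2(e)\setminus\{e\}$. Cut $(0,\beta)$ into consecutive open intervals $J_0,\dots,J_{2m}$ of equal length.

Given $E'\subseteq E$, let $M$ be the maximal matching of $(V,E')$ obtained greedily along a fixed enumeration of $E$. Define sets $A'_f$ of configurations on $f$ as follows.
\begin{itemize}
\item For $f\in M$: one double bar in each of $J_0,J_2,\dots,J_{2m}$, and no other link.
\item For $f\notin M$: one double bar in $J_{2c'(f)-1}$, and no other link.
\end{itemize}
These sets have Poisson probability $\eu^{-\beta}s^{m+1}$ and $\eu^{-\beta}s$ respectively, so $\nu(A'_f)\geq q'$.

\begin{lem}\label{lem:trap}
Let $X$ be a configuration whose set of non-empty edges is $E'$, and let $e\in E'$. If $X_f\in A'_f$ for all $f\in N_5(e)\cap E'$, then every loop that uses a link on $e$ visits at most $\Delta^2+1$ vertices.
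\end{lem}

\begin{proof}
Assume first that $X_f\in A'_f$ for all $f\in E'$. Divide $V\times[0,\beta]_{\mathrm{per}}$ into \emph{cells} of two kinds. A \emph{circle} is a set $\{z\}\times[0,\beta]_{\mathrm{per}}$ with $z$ not covered by $M$. A \emph{pocket} is a set $\{x,y\}\times I$, where $\{x,y\}\in M$ and $I$ is the arc between two cyclically consecutive double bars on that edge. A loop that hits a double bar on an edge of $M$ turns back into the same pocket. So loops can change cell only through the links on $E'\setminus M$, which we call \emph{bridges}.

Every bridge meets a pocket, because $M$ is maximal. Every pocket $\{x,y\}\times I$ meets at most one bridge, because $I$ meets at most one of $J_1,J_3,\dots,J_{2m-1}$ and the edges at $x$ or $y$ have distinct colours. Hence a family of cells connected by bridges consists either of at most two pockets, or of one circle and pockets joined directly to it. In both cases its vertices lie in a ball of radius $2$ in $G$. Thus every loop stays in such a ball, which has at most $\Delta^2+1$ vertices.

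In the general case, change $X$ on $E'\setminus N_5(e)$ to obtain $X^*$ with $X^*_f\in A'_f$ for all $f\in E'$. Start from any passage through a link on $e$ and follow the loop of $X^*$. By the first part it stays within distance $4$ of an endpoint of $e$. All edges at the vertices it visits therefore belong to $N_5(e)$, where $X^*$ and $X$ agree. So it is also the loop of $X$ through that passage.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:bars}]
Sample $S\sim\pi_p$ and let $E'=\{e:S_e=1\}$. This determines the sets $A'_f$, each through finitely many coordinates of $S$. Given $S$, construct $(Y,R)$ by Lemma \ref{lem:coins}, applied with $N_5(e)$, $A'_f$, $K'$ and $q'$. Whatever the value of $S$, the conditional law of $Y$ is $\nu^{\otimes E}$ and that of $R$ is $\pi_{\delta'}$. So each of $Y$ and $R$, taken on its own, is independent of $S$. Hence \eqref{eq:XB} defines $X\sim\P_{\beta,u}$ and $B\sim\pi_{p(1-\delta')}$.

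If the loop through $(v,0)$ uses a link on an edge with $R_e=1$, then $|L(v)|\leq\Delta^2+1$ by \eqref{eq:coins} and Lemma \ref{lem:trap}. Otherwise it uses only edges with $B_e=1$, and $L(v)\subseteq C_B(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Put $\delta_*(\beta)=\min\{\delta(\beta,\frac12),\delta'(\beta,\frac12)\}$ and $\varphi_*(\beta)=(1-\eu^{-\beta})(1-\delta_*(\beta))$. Note that $\delta$ increases and $\delta'$ decreases with $u$. Using Proposition \ref{pro:main} for $u\geq\frac12$ and Proposition \ref{pro:bars} for $u\leq\frac12$, we get
\begin{equation}\label{eq:tail}
\P_{\beta,u}(|L(v)|\geq k)\leq\pi_{\varphi_*(\beta)}(|C(v)|\geq k)
\qquad\text{for all }u\in[0,1]\text{ and }k>\Delta^2+1.
\end{equation}
Since $\delta_*$ is continuous and positive, there is $\beta_2>\bper$ with $\varphi_*<p_c$ on $(0,\beta_2]$, as in Subsection \ref{sub:reduction}. Letting $k\to\infty$ in \eqref{eq:tail} gives $\beta_c(u)\geq\beta_2$ for all $u\in[0,1]$.
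\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Zd}]
We use two classical facts about $\Z^d$ with $d\geq2$: one has $p_c<1$, and for each $p<p_c$ the probability $\pi_p(|C(0)|\geq k)$ decays exponentially in $k$ \cite[Theorems 1.10 and 6.75]{Gri99}. Take $\beta_2$ from the previous proof. The first claim holds because $1-\eu^{-\beta}>p_c$. For the second, let $p_*<p_c$ be the maximum of $\varphi_*$ on $[\bper,\beta_2]$. The right-hand side of \eqref{eq:tail} is at most $\pi_{p_*}(|C(0)|\geq k)\leq a\eu^{-bk}$, and enlarging $a$ covers $k\leq\Delta^2+1$.
\end{proof}

\end{document}
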